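\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\iso}[1]{{\cong_{#1}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}

\title{A Short Proof of the Borel-reducibility Main Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyttinen, Kulikov and Moreno proved it consistent that, for models of a
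suitable size $\kappa$, the isomorphism relation of every classifiable theory
lies strictly below that of every non-classifiable theory in the
Borel-reducibility order. We give a short proof from Shelah's basic results,
with a single explicit family of trees for all non-classifiable theories. The
proof works in ZFC whenever $\kappa=\lambda^+=2^\lambda$ and
$\lambda^\omega=\lambda$, which includes all the cardinals of the original
theorem.
\end{abstract}

\section{Introduction}

We fix an uncountable cardinal $\kappa$ such that $\kappa^{<\kappa}=\kappa$ and
$\mu^\omega<\kappa$ for all cardinals $\mu<\kappa$. Thus $\kappa$ is regular and
larger than $2^\omega$. A set is \emph{small} if it has fewer than $\kappa$
elements. The space $2^\kappa$, which we identify with $\mathcal P(\kappa)$, has
the basic open sets $[\zeta]=\{\eta\mid\zeta\subset\eta\}$ for
$\zeta\in2^{<\kappa}$. Closing these under complements and unions of length
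$\kappa$ gives the \emph{Borel} sets, and a function is Borel if preimages of
open sets are Borel. For equivalence relations on $2^\kappa$ we write
$E\le_BE'$ if some Borel function $f$ satisfies
$\eta\mathrel{E}\xi\Leftrightarrow f(\eta)\mathrel{E'}f(\xi)$, and $E\le_cE'$ if
some continuous function does.

Theories are complete and first order, in a countable relational vocabulary
$\LL=\{P_m\mid m<\omega\}$. A theory is \emph{classifiable} if it is superstable
and has neither DOP nor OTOP. Given a fixed bijection
$\pi\colon\kappa^{<\omega}\to\kappa$, each $\eta\in2^\kappa$ codes the structure
with domain $\kappa$ in which $P_m(\bar a)$ holds if and only if
$\eta(\pi(m,\bar a))=1$. We do not distinguish structures from their codes.

\begin{definition}
Two structures with domain $\kappa$ are $\cong_T$-equivalent if they are
isomorphic models of $T$, or if neither is a model of $T$.
\end{definition}

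\begin{definition}
Let $X\subseteq\kappa$ be stationary. Sets $S,S'\subseteq\kappa$ are
$E_X$-equivalent if $(S\mathbin{\triangle}S')\cap X$ is non-stationary. We write
$S^\kappa_\omega$ for $\{\delta<\kappa\mid\cf(\delta)=\omega\}$.
\end{definition}

Let $H(\kappa)$ say that $\iso{T}\le_c\iso{T'}$ and $\iso{T'}\not\le_B\iso{T}$
whenever $T$ is classifiable and $T'$ is not. Hyttinen, Kulikov and Moreno
proved the following in \cite[Thm 3.6]{HKM}.

\begin{thm*}
Let $\kappa=\kappa^{<\kappa}=\lambda^+$, where $\lambda^{<\lambda}=\lambda$ and
$2^\lambda>2^\omega$. Then $H(\kappa)$ follows from $V=L$, and it is forced by
some $\kappa$-closed forcing notion with the $\kappa^+$-c.c.
\end{thm*}

Their proof rests on two lemmas about games from \cite{HM} and on three theorems
of Friedman, Hyttinen and Kulikov \cite[Thms 77, 79, 86]{FHK}. Two of these
theorems construct the models, using different cofinalities for different
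theories. Moreno \cite{Mo22,Mo23} later obtained $H(\kappa)$ in ZFC when
$\kappa=\lambda^+=2^\lambda$ and $2^{2^\omega}\le\lambda=\lambda^{\omega_1}$, by
a long construction of special linear orders and coloured trees. He asked in
\cite{Mo23} whether the conditions on $\lambda$ can be weakened to
$\lambda^\omega=\lambda$, and whether $E_{S^\kappa_\omega}$ reduces to $\cong_T$
when $T$ is superstable with DOP.

We prove $H(\kappa)$ for $\kappa=\lambda^+=2^\lambda$ with
$\lambda^\omega=\lambda$ (Theorem~\ref{thm:main}). This contains the theorem
above and answers both questions, the second under our standing assumption on
$\kappa$. The plan of passing through $E_X$ is that of \cite{HKM}, but the proof
uses none of the results just listed. It quotes only Shelah's theorems on
$L_{\infty\kappa}$-equivalence, on the existence of Ehrenfeucht--Mostowski
templates, and on diamond.

There are two main simplifications. The index trees are defined in one line, and
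the isomorphisms between them come from infinitesimal shifts of a lexicographic
order. Also, DOP and OTOP are handled by putting the skeleton on an ordered
field, so that no saturation of the index order is needed.

\section{Reduction to $E_X$}

Enumerate the set $Z$ of all sequences in $\kappa$ of length less than $\kappa$
as $\{z_i\mid i<\kappa\}$, and put
$Z_\delta=\{z_i\mid i<\delta,\ \ran(z_i)\subseteq\delta\}$. In this section
$\bar a$ and $\bar b$ are finite tuples of elements of $Z$.

\begin{definition}
Write $(\A,\bar a)\equiv_0(\B,\bar b)$ if corresponding sequences in $\bar a$
and $\bar b$ have equal lengths, and matching their entries gives a partial
isomorphism from $\A$ to $\B$. A \emph{back-and-forth system} between $\A$ and
$\B$ is a set $P$ of such pairs $(\bar a,\bar b)$ with the following properties.
It contains the pair of empty tuples, and if $(\bar a,\bar b)\in P$ and
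$z\in Z$, then $(\bar az,\bar bz')\in P$ and $(\bar az'',\bar bz)\in P$ for some
$z',z''\in Z$.
\end{definition}

Such a system exists exactly when $\A$ and $\B$ are
$L_{\infty\kappa}$-equivalent. As $\kappa>2^\omega$, the following applies.

\begin{theorem}[{\cite[Thm XIII.1.1]{Sh90}}]\label{thm:structure}
If $T$ is classifiable, then $L_{\infty\kappa}$-equivalent models of $T$ of size
$\kappa$ are isomorphic.
\end{theorem}

The next lemma and its use of diamond are from \cite[Lemma 2.3]{HKM}. We replace
the games in the original proof by one application of Fodor's lemma.

\begin{lemma}\label{lem:up}
If $T$ is classifiable and $\diamondsuit_\kappa(X)$ holds, then
$\iso{T}\le_cE_X$.
\end{lemma}

\begin{proof}
For structures with domain $\delta$, let $\mathcal C\sim\mathcal D$ mean that
some permutation $g$ of $Z_\delta$ satisfies
$(\mathcal C,\bar a)\equiv_0(\mathcal D,g\bar a)$ for all $\bar a$ from
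$Z_\delta$. This is an equivalence relation. By diamond there are structures
$\mathcal D_\delta$ with domain $\delta$ such that every $\A$ with domain
$\kappa$ satisfies $\A\rest\delta=\mathcal D_\delta$ for stationarily many
$\delta\in X$. Define a continuous function by
\[
S(\A)=\{\delta\in X\mid\A\rest\delta\models T\text{ and }
\A\rest\delta\sim\mathcal D_\delta\}.
\]
Since $\A\rest\delta\prec\A$ on a club, $S(\A)$ is stationary if and only if
$\A\models T$. So we only need to compare two models $\A$ and $\B$ of $T$.

An isomorphism from $\A$ to $\B$ induces a permutation of $Z$, which maps
$Z_\delta$ onto itself for club many $\delta$. For these $\delta$ we have
$\A\rest\delta\sim\B\rest\delta$. Hence $S(\A)$ and $S(\B)$ agree on a club.

Conversely, suppose that they agree on a club. Then stationarily many
$\delta\in S(\B)$ satisfy $\mathcal D_\delta=\A\rest\delta$. For each of them
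choose $g_\delta$ witnessing $\A\rest\delta\sim\B\rest\delta$, and let
\[
P=\{(\bar a,\bar b)\mid g_\delta\bar a=\bar b
\text{ for stationarily many }\delta\}.
\]
Take $(\bar a,\bar b)\in P$ and $z\in Z$. For all large enough $\delta$ with
$g_\delta\bar a=\bar b$ we have $g_\delta(z)=z_i$ for some $i<\delta$. By
Fodor's lemma one $i$ occurs stationarily often, so $(\bar az,\bar bz_i)\in P$.
The same argument applies to $g_\delta^{-1}$. Thus $P$ is a back-and-forth
system, and $\A\cong\B$ by Theorem~\ref{thm:structure}.
\end{proof}

The failure of the reverse reduction goes back to \cite[Thm 77]{FHK}. We deduce
it from two classical arguments: Scott's analysis in Chang's version for
$L_{\infty\kappa}$ \cite{Ch}, and the proof by Halko and Shelah \cite{HS} that
the club filter lacks the Baire property. For more on Borel isomorphism classes
see \cite{HMV}.

\begin{lemma}\label{lem:strict}
If $T$ is classifiable and $X$ is stationary, then $E_X\not\le_B\iso{T}$.
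\end{lemma}

\begin{proof}
We show that every class of $\cong_T$ is Borel, while one class of $E_X$ is not.
The non-models of $T$ form a Borel set, so consider $\A\models T$. For
$\alpha>0$, let $(\A,\bar a)\equiv_\alpha(\B,\bar b)$ mean that $\equiv_0$ holds
and that, for each $\beta<\alpha$, any extension of either tuple by an element
of $Z$ is $\equiv_\beta$-related to some extension of the other. Since
$|Z|=\kappa$, induction on $\alpha<\kappa^+$ shows that this is a Borel
condition on $\B$. For $\B=\A$ these relations are decreasing subsets of a set
of size $\kappa$, so $\equiv_\alpha$ equals $\equiv_{\alpha+1}$ there for some
$\alpha<\kappa^+$. Consider the Borel set of all $\B\models T$ such that
$(\A,\emptyset)\equiv_\alpha(\B,\emptyset)$ and
\[
(\A,\bar a)\equiv_\alpha(\B,\bar b)\ \Longrightarrow\
(\A,\bar a)\equiv_{\alpha+1}(\B,\bar b)\qquad\text{for all }\bar a,\bar b.
\]
It contains every copy of $\A$. For each of its members $\equiv_\alpha$ is a
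back-and-forth system, so by Theorem~\ref{thm:structure} it is the class of $\A$.

Now suppose that the $E_X$-class $N$ of the empty set is Borel. By the usual
induction, every Borel set differs from an open set by a union of $\kappa$
nowhere dense sets. So there are $\zeta_0\in2^{<\kappa}$ and dense open sets
$U_i$, $i<\kappa$, such that $Y=[\zeta_0]\cap\bigcap_iU_i$ is included in $N$ or
disjoint from it. Given $e\in\{0,1\}$, build a continuous chain
$(\zeta_i)_{i<\kappa}$ with $\zeta_i\cat e\subseteq\zeta_{i+1}$ and
$[\zeta_{i+1}]\subseteq U_i$. Its union lies in $Y$ and has the value $e$ on the
club $\{\dom(\zeta_i)\mid i<\kappa\}$. So it belongs to $N$ for $e=0$ but not
for $e=1$, a contradiction.
\end{proof}

\section{Non-classifiable Theories}

We work with trees over a fixed linear order. Hyttinen and Tuuri \cite{HT} used
a similar order of finitely supported functions.

\begin{definition}
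Let $W$ be the set of functions $\kappa\to\mathbb Z$ with finite support, ordered
by first difference. Let $W_\alpha$ consist of those with support in $\alpha$,
and let $p_\alpha\colon W\to W_\alpha$ set all coordinates $\ge\alpha$ to zero.
A \emph{tree} is a set $I$ with $W^{<\omega}\subseteq I\subseteq W^{\le\omega}$.
Two finite tuples from a tree are \emph{similar} if they agree on the lengths of
their members, on the lengths of the longest common initial segments of pairs of
members, and on the lexicographic order of their members.
\end{definition}

Similarity is equality of quantifier-free types in Shelah's ordered trees with
$\omega+1$ levels. Maps on $W$ act on sequences entrywise, and an
\emph{automorphism} of $W$ is only required to preserve the order. Note that
\begin{equation}\label{eq:lex}
p_\alpha x<p_\alpha y\ \Longrightarrow\ x<y.
\end{equation}

We need the standard templates $\Phi$ for Ehrenfeucht--Mostowski models
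$\EM(\cdot,\Phi)$. Recall that such a model is generated by its skeleton, and
that embeddings and isomorphisms of index structures lift to the models. Part 1
below is from \cite[VII.3]{Sh90}; see also \cite[Lemma 1.8(3)]{ShE59}. For part 2
see \cite[X.2, XII.4]{Sh90} and \cite[Prop.~1.11]{BLS}, where the template is
given by Morley's omitting types theorem.

\begin{theorem}[Shelah]\label{thm:templates}
In each of the following cases there is a template $\Phi$, in a vocabulary
$\LL_1\supseteq\LL$ of size at most $2^\omega$, whose models satisfy $T$ and have
skeletons consisting of finite tuples.
\begin{enumerate}
\item If $T$ is not superstable, then $\Phi$ is a template for ordered trees
with $\omega+1$ levels. The skeleton $(a_s)_{s\in I}$ is indiscernible for first
order $\LL_1$-formulas, and there are first order $\LL$-formulas $\varphi_n$
such that for all $\eta\in I$ of length $\omega$, all $n<\omega$ and all $x$,
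\begin{equation}\label{eq:branch}
\varphi_n(a_\eta,a_{(\eta\rest n)\cat x})\text{ holds}
\ \Longleftrightarrow\ x=\eta(n).
\end{equation}
\item If $T$ is superstable with DOP or OTOP, then $\Phi$ is a template for
linear orders. There is an infinitary $\LL$-formula $\psi$ such that for every
linear order $J$ the skeleton $(b_j)_{j\in J}$ of $\EM(J,\Phi)$ satisfies
$\psi(b_i,b_j)\Leftrightarrow i<j$.
\end{enumerate}
\end{theorem}

The following lemma removes the difference between the two cases. Representing
the nodes of a tree by intervals is an idea of Shelah, used also in \cite{FHK}.

\begin{lemma}\label{lem:models}
Let $T$ be non-classifiable. There are models $M(I)$ of $T$ for all trees $I$,
finite tuples $a_s$ for $s\in W^{\le\omega}$, possibly infinitary $\LL$-formulas
$\varphi_n$, and at most $2^\omega$ \emph{terms} $t$, taking finite tuples from
$W^{\le\omega}$ to elements of $M(W^{\le\omega})$, with these properties.
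\begin{enumerate}
\item[(a)] $M(I)$ is the substructure of $M(W^{\le\omega})$ formed by the values
$t(\bar s)$ with $\bar s$ from $I$.
\item[(b)] If an automorphism of $W$ takes $I$ onto $I'$, then $M(I)\cong M(I')$.
\item[(c)] $M(I)$ contains $a_s$ for $s\in I$ and satisfies \eqref{eq:branch}.
\item[(d)] If $\bar s$ and $\bar s'$ are similar tuples from $I$ and $\bar t$ is
a tuple of terms, then
$M(I)\models\varphi_n(\bar t(\bar s))\leftrightarrow\varphi_n(\bar t(\bar s'))$.
\end{enumerate}
Terms may have dummy arguments and may prescribe the lengths of their arguments.
\end{lemma}

\begin{proof}
In case 1 of Theorem~\ref{thm:templates}, take the $\LL$-reduct of
$\EM(I,\Phi)$, with the $\LL_1$-terms in the skeleton as terms.

In case 2, let $s^-$ and $s^+$ be the sequence $s$ followed by $-\infty$ and by
$+\infty$, and order all these lexicographically. Let $K(I)$ be the field of
rational functions over $\mathbb Q$ in the variables $s^\pm$, $s\in I$. Order it
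so that each variable exceeds the whole field generated by the smaller ones. Let
$M(I)$ be the $\LL$-reduct of $\EM(K(I),\Phi)$ and put $a_s=(b_{s^-},b_{s^+})$.
Let $\varphi_n(a_\eta,a_\nu)$ be
$\psi(b_{\nu^-},b_{\eta^-})\wedge\psi(b_{\eta^-},b_{\nu^+})$; for finite $\nu$
and infinite $\eta$ this says that $\nu\subset\eta$. A term $t(\bar s)$ is an
$\LL_1$-term in $b_{r_1(\bar s)},\dots,b_{r_k(\bar s)}$, where the $r_i$ are
rational expressions in the variables $s_j^\pm$, with $0^{-1}=0$. Then (a)--(c)
are immediate.

If $\bar s$ and $\bar s'$ are similar, their variables are ordered in the same
way. Hence so are the finitely many field elements $r_i(\bar s)$ and
$r_i(\bar s')$ that occur in $\bar t(\bar s)$ and $\bar t(\bar s')$. Some
increasing piecewise linear bijection of $K(I)$ takes each $r_i(\bar s)$ to
$r_i(\bar s')$. It lifts to an automorphism of $M(I)$ taking $\bar t(\bar s)$ to
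$\bar t(\bar s')$, which gives (d).
\end{proof}

Fix a list $(B_\gamma)_{\gamma<\kappa}$ in which every small subset of
$W^\omega$ occurs unboundedly often. A list of this kind also underlies the
coloured trees of Hyttinen and Kulikov \cite{HK}. The \emph{rank} of a sequence
in $W^{\le\omega}$ is the least $\alpha$ such that all its entries are in
$W_\alpha$.

\begin{definition}
For $S\subseteq S^\kappa_\omega$, the tree $I_S$ contains $\eta\in W^\omega$ if
and only if
\[
\text{the rank of $\eta$ is in $S$,}\quad\text{or}\quad
\text{$\eta$ has successor rank $\gamma+1$ and $p_\gamma\eta\in B_\gamma$.}
\]
\end{definition}

\begin{lemma}\label{lem:iso}
If $S\mathbin{\triangle}S'$ is non-stationary, then an automorphism of $W$ takes
$I_S$ onto $I_{S'}$.
\end{lemma}

\begin{proof}
Call an automorphism $F$ of $W$ \emph{correct on} $U\subseteq W$ if
$\eta\in I_S\Leftrightarrow F\eta\in I_{S'}$ for all $\eta\in U^\omega$.

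\begin{claim*}
If $U\subseteq V$ are small and $F$ is correct on $U$, then some automorphism
agrees with $F$ on $U$ and is correct on $V$.
\end{claim*}

To see this, choose $\gamma$ with $F[V]\subseteq W_\gamma$ and
$B_\gamma=\{F\eta\mid\eta\in I_S\cap V^\omega\}$. Let $G$ add $1$ to the
$\gamma$-th coordinate of every $x$ with $p_\gamma x\in F[V\setminus U]$, and fix
all other $x$. It translates each fibre of $p_\gamma$ onto itself, so it is an
automorphism by \eqref{eq:lex}. Clearly $GF$ agrees with $F$ on $U$. If
$\eta\in V^\omega\setminus U^\omega$, then $GF\eta$ has rank $\gamma+1$ and
$p_\gamma GF\eta=F\eta$. Therefore
\[
GF\eta\in I_{S'}\iff F\eta\in B_\gamma\iff\eta\in I_S,
\]
and the claim is proved. By symmetry it also applies to $F^{-1}$, with $S$ and
$S'$ interchanged.

Let $C$ be a club of limit ordinals on which $S$ and $S'$ agree. For $i<\kappa$
we choose a strictly increasing continuous sequence $\alpha_i\in C$, increasing
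small sets $U_i$, and automorphisms $F_i$, so that $F_i$ is correct on $U_i$,
agrees with $F_j$ on $U_j$ for $j<i$, and
\[
U_i\cup F_i[U_i]\subseteq W_{\alpha_i}\subseteq U_{i+1}\cap F_{i+1}[U_{i+1}].
\]
Start with $U_0=\emptyset$ and the identity. At a successor step apply the claim
once in each direction, and then take $\alpha_{i+1}$ large enough.

At a limit $i$ put $\delta=\alpha_i$ and $U_i=W_\delta$. The union $f$ of the maps
$F_j\rest U_j$, $j<i$, is an automorphism of $W_\delta$. Extend it to $W$ by
$F_i(x)=f(p_\delta x)+(x-p_\delta x)$. To check correctness, let
$\eta\in W_\delta^\omega$. If $\eta$ or $f\eta$ has rank less than $\delta$, then
$\eta\in U_j^\omega$ for some $j<i$, and the induction hypothesis applies.
Otherwise both have rank $\delta$, and $\delta\in S\Leftrightarrow\delta\in S'$.

The union of all the maps $F_i\rest U_i$ is the required automorphism, because
every $\eta\in W^\omega$ lies in some $U_i^\omega$.
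\end{proof}

For the converse we use Shelah's splitting argument for trees
\cite[Ch.~VIII]{Sh90}, \cite{Sh87}, which \eqref{eq:lex} makes short.

\begin{lemma}\label{lem:noniso}
If $S\setminus S'$ is stationary, then $M(I_S)\not\cong M(I_{S'})$.
\end{lemma}

\begin{proof}
Suppose that $h\colon M(I_S)\to M(I_{S'})$ is an isomorphism. For $s\in I_S$
write $h(a_s)=\bar t_s(\bar u_s)$, with $\bar u_s$ a finite tuple from $I_{S'}$.

Call two tuples \emph{$\beta$-similar} if they are similar and corresponding
entries of their members compare in the same way with every element of
$W_\beta$. By \eqref{eq:lex}, these comparisons for an entry $v$ are determined
by $p_\beta v$ and the sign of $v-p_\beta v$. A tuple has countably many entries,
so there are fewer than $\kappa$ classes of $\beta$-similarity. Hence for all
$\nu\in W^{<\omega}$ and $\beta<\kappa$ we can choose distinct
$x,y\in W\setminus W_\beta$ such that
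\[
\bar t_{\nu\cat x}=\bar t_{\nu\cat y}\qquad\text{and}\qquad
\bar u_{\nu\cat x},\ \bar u_{\nu\cat y}\text{ are $\beta$-similar.}
\]
Club many $\delta$ are closed under these choices: if $\nu\in W_\delta^{<\omega}$
and $\beta<\delta$, then $x$, $y$ and all entries of $\bar u_{\nu\cat x}$ and
$\bar u_{\nu\cat y}$ are in $W_\delta$. Take such a $\delta$ in $S\setminus S'$,
and an increasing sequence $(\beta_n)_{n<\omega}$ cofinal in $\delta$.
Recursively, let $x_n,y_n$ be the pair chosen for
$\nu_n=(x_0,\dots,x_{n-1})$ and $\beta_n$. Then $\eta=(x_n)_{n<\omega}$ has rank
$\delta$, so $\eta\in I_S$.

Put $\bar w=\bar u_\eta$. For each member $w$ of $\bar w$, let $w^*$ be its
initial segment up to and including the first entry outside $W_\delta$, or $w$
itself if there is no such entry. If $w^*$ is infinite, then its rank is less
than $\delta$, since $w\in I_{S'}$ and $\delta\notin S'$. So there is $n$ such
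that $p_\delta z\in W_{\beta_n}$ for every entry $z$ of every $w^*$.

Let $\bar u=\bar u_{\nu_n\cat x_n}$ and $\bar u'=\bar u_{\nu_n\cat y_n}$. We check
that $\bar w\bar u$ and $\bar w\bar u'$ are similar. Let $v,v'$ be corresponding
entries of $\bar u,\bar u'$, and let $z$ be an entry of some $w^*$. By
$\beta_n$-similarity, $v$ and $v'$ either both equal $p_\delta z$ or lie strictly
on the same side of it. As $v,v'\in W_\delta$, it follows from \eqref{eq:lex}
that they compare in the same way with $z$. The entries of $w$ beyond $w^*$ do
not matter, because a sequence in $W_\delta$ cannot share the last entry of $w^*$
when $w^*\neq w$. This proves similarity.

By Lemma~\ref{lem:models}(d), $\varphi_n(h(a_\eta),h(a_{\nu_n\cat x_n}))$ and
$\varphi_n(h(a_\eta),h(a_{\nu_n\cat y_n}))$ have the same truth value in
$M(I_{S'})$. But by \eqref{eq:branch} the first is true and the second is false.
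\end{proof}

\begin{theorem}\label{thm:down}
If $T$ is non-classifiable and $X\subseteq S^\kappa_\omega$ is stationary, then
$E_X\le_c\iso{T}$.
\end{theorem}

\begin{proof}
Send $S$ to $M_S=M(I_{S\cap X})$. By Lemmas \ref{lem:models}(b), \ref{lem:iso}
and \ref{lem:noniso}, $M_S\cong M_{S'}$ if and only if $S\mathrel{E_X}S'$. It
remains to code $M_S$ continuously.

Let $M_S^\alpha$ be the set of values of terms on members of $I_{S\cap X}$ of
rank at most $\alpha$. It is small and depends only on $S\cap(\alpha+1)$. The
union of these sets is $M_S$. It has size $\kappa$, because the tuples
$a_{\langle x\rangle}$, $x\in W$, are distinct by \eqref{eq:branch} for the tree
$W^{\le\omega}$. List the elements of $M_S$ by the first $\alpha$ at which they
appear, breaking ties by a fixed well-ordering of $M(W^{\le\omega})$. The list
has length $\kappa$, and each proper initial segment of it is determined by a
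bounded part of $S$. The relations of $M_S$ are inherited from
$M(W^{\le\omega})$, so the resulting code depends continuously on $S$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\kappa=\lambda^+=2^\lambda$ and $\lambda^\omega=\lambda$. If $T$ is
classifiable, $T'$ is not, and $X\subseteq S^\kappa_\omega$ is stationary, then
\[
\iso{T}\le_cE_X\le_c\iso{T'}\qquad\text{and}\qquad E_X\not\le_B\iso{T}.
\]
In particular, $H(\kappa)$ holds.
\end{theorem}

\begin{proof}
The standing assumptions on $\kappa$ hold, and $\cf(\lambda)>\omega$. By
\cite{Sh10}, $2^\lambda=\lambda^+$ implies diamond on every stationary set of
ordinals below $\lambda^+$ whose cofinality differs from $\cf(\lambda)$. So
$\diamondsuit_\kappa(X)$ holds, and Lemma~\ref{lem:up}, Theorem~\ref{thm:down}
and Lemma~\ref{lem:strict} give the three displayed statements. A Borel
reduction of $\cong_{T'}$ to $\cong_T$ would yield one of $E_X$ to $\cong_T$, so
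there is none.
\end{proof}

\begin{corollary}
The theorem of \cite{HKM} stated in the introduction holds.
\end{corollary}

\begin{proof}
Its hypotheses give $2^\lambda=\kappa$ and $\lambda>\omega$, and hence
$\lambda^\omega=\lambda$. So $H(\kappa)$ is true, whether or not $V=L$. It
remains true after any $\kappa$-closed forcing, for instance after adding a Cohen
subset of $\kappa$, since such a forcing preserves the hypotheses of
Theorem~\ref{thm:main}.
\end{proof}

In \cite[Thm 3.8(1)]{HKM} the gap is also shown, consistently, to contain a copy
of $(\mathcal P(\kappa),\subseteq)$. This supplement uses a forcing from
\cite[Thm 52]{FHK}. Since Theorem~\ref{thm:main} covers every $X$ and needs no
forcing, we can use that result without the modification made in \cite{HKM}. We
do not treat \cite[Thm 3.8(2)]{HKM}, a separate statement about cofinality
$\lambda$.

\begin{corollary}
Assume GCH, and let $\kappa=\lambda^+$ with $\cf(\lambda)>\omega$. Some
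$\kappa$-closed $\kappa^+$-c.c.\ forcing makes the following true. If $T$ is
classifiable and $T'$ is not, then $(\mathcal P(\kappa),\subseteq)$ embeds into
the relations $E_X$ that lie strictly between $\cong_T$ and $\cong_{T'}$, ordered
by $\le_B$.
\end{corollary}

\begin{proof}
By \cite[Thm 52]{FHK}, such a forcing produces stationary sets
$X_A\subseteq S^\kappa_\omega$, for $\emptyset\ne A\subsetneq\kappa$, with
$E_{X_A}\le_BE_{X_B}$ if and only if $A\subseteq B$. Theorem~\ref{thm:main}
applies in the extension. Send $A\subseteq\kappa$ to $E_{X_{A^*}}$, where
$A^*=\{1\}\cup\{2+\alpha\mid\alpha\in A\}$. If $\iso{T'}\le_BE_{X_{A^*}}$, then
$E_{X_{\{0\}}}\le_BE_{X_{A^*}}$, which is impossible as $0\notin A^*$.
\end{proof}

These relations are Borel$^*$ in the sense of \cite{HKM}, by the usual game of
length $\omega$ in which the players choose increasing ordinals and the outcome
is read off at the supremum.

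For inaccessible $\kappa$ the same proof derives $H(\kappa)$ from
$\diamondsuit_\kappa(S^\kappa_\omega)$, and diamond is needed only in
Lemma~\ref{lem:up}. A positive answer to the following question would therefore
settle the inaccessible case, which is left open in \cite{Mo23}.

\begin{question}
Let $\kappa$ be inaccessible and $T$ classifiable. Does ZFC prove that
$\iso{T}\le_cE_{S^\kappa_\omega}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BLS} J.~T. Baldwin, M.~C. Laskowski and S.~Shelah, \emph{Forcing
isomorphism}, J. Symbolic Logic 58 (1993), 1291--1301.

\bibitem{Ch} C.~C. Chang, \emph{Some remarks on the model theory of infinitary
languages}, in: The Syntax and Semantics of Infinitary Languages, Lecture Notes
in Math. 72, Springer, 1968, 36--63.

\bibitem{FHK} S.-D. Friedman, T.~Hyttinen and V.~Kulikov, \emph{Generalized
descriptive set theory and classification theory}, Mem. Amer. Math. Soc. 230
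(2014), no.~1081. Theorem numbers are as quoted in \cite{HKM}.

\bibitem{HS} A.~Halko and S.~Shelah, \emph{On strong measure zero subsets of
${}^\kappa2$}, Fund. Math. 170 (2001), 219--229.

\bibitem{HK} T.~Hyttinen and V.~Kulikov, \emph{On $\Sigma^1_1$-complete
equivalence relations on the generalized Baire space}, Math. Log. Q. 61 (2015),
66--81.

\bibitem{HKM} T.~Hyttinen, V.~Kulikov and M.~Moreno, \emph{A Borel-reducibility
counterpart of Shelah's Main Gap Theorem}, arXiv:1602.00605 (2016).

\bibitem{HM} T.~Hyttinen and M.~Moreno, \emph{On the reducibility of isomorphism
relations}, Math. Log. Q. 63 (2017), 175--192.

\bibitem{HMV} T.~Hyttinen, M.~Moreno and J.~V\"a\"an\"anen, \emph{On Borel
subsets of generalized Baire spaces}, arXiv:2507.15427.

\bibitem{HT} T.~Hyttinen and H.~Tuuri, \emph{Constructing strongly equivalent
nonisomorphic models for unstable theories}, Ann. Pure Appl. Logic 52 (1991),
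203--248.

\bibitem{Mo22} M.~Moreno, \emph{On unsuperstable theories in GDST},
arXiv:2203.14292.

\bibitem{Mo23} M.~Moreno, \emph{Shelah's Main Gap and the generalized Borel
reducibility}, arXiv:2308.07510.

\bibitem{Sh87} S.~Shelah, \emph{Existence of many
$L_{\infty,\lambda}$-equivalent, non-isomorphic models of $T$ of power
$\lambda$}, Ann. Pure Appl. Logic 34 (1987), 291--310.

\bibitem{Sh90} S.~Shelah, \emph{Classification Theory and the Number of
Nonisomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem{Sh10} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010),
2151--2161.

\bibitem{ShE59} S.~Shelah, \emph{General non-structure theory}, arXiv:1011.3576.

\end{thebibliography}

\end{document}
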